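\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\title{Index and Rigidity of the Angenent Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Angenent's self-shrinking torus in $\R^3$ has entropy index five, that all of its Jacobi fields come from rotations, and that up to rotation it is isolated among all self-shrinkers. The last two conclusions hold in $\R^{n+1}$ for all but finitely many $n$.
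\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Singularities of mean curvature flow are modeled on self-shrinkers, the minimal hypersurfaces for the Gaussian density. The first closed embedded example other than the sphere was Angenent's torus of revolution $S^1\times S^{n-1}\subset\R^{n+1}$ \cite{Ang}. We address the problem of determining its unstable directions and its Jacobi fields, with no symmetry imposed on the variations.

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{The Angenent torus in $\R^3$ has index $9$, that is, entropy index $5$, and nullity $2$. For $n=2$, and for all but finitely many $n\ge3$, every Jacobi field on the Angenent torus in $\R^{n+1}$ comes from a rotation.}
\medskip

In these dimensions it follows that every self-shrinker near the torus is a rotated copy of it (Cor.~\ref{isolated}). For $n\ge3$ we determine neither the index nor the exceptional dimensions, of which there may be none (see Rmk.~\ref{exceptional}).

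Liu \cite{Liu} proved that the entropy index in $\R^3$ is at least $3$. Berchenko-Kogan bounded the index above and below in terms of the geometry of the torus \cite{BKbounds} and found the value $5$ numerically \cite{BKnum}. M\o ller \cite{Mol} gave computer-assisted estimates for the torus and studied its Jacobi operator in the symmetry classes needed for a gluing construction. Kleene and M\o ller \cite{KM} conjectured that Angenent's is the only embedded shrinking torus of revolution. This has just been settled in work of Duan \cite{Duan}, Peng \cite{Peng}, and Perdomo and Wei \cite{PW}. Those results concern rotationally symmetric competitors. Without symmetry, global uniqueness is false by an example of Palasek \cite{Pal}, and our theorem shows that local uniqueness survives.

Our method comes from the solution of the isoperimetric problem for the density $r^p$ by Boyer, Brown, Chambers, Loving, and Tammen \cite{BBCLT}, which builds on Chambers \cite{Ch}. They control a generating curve by comparing its curvature with that of a canonical circle, and by comparing tangent angles at points of equal height. For shrinkers, the ratio of the two curvatures is monotone (Lemma~\ref{ratio}). Moreover, the tangent angle, as a function of height, satisfies a scalar equation with a maximum principle. We apply that principle to Jacobi fields (Lemma~\ref{odd}) and to five explicit comparison curves (Prop.~\ref{comparison}).

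We split the spectrum according to the degree $k$ of spherical harmonics on $S^{n-1}$. The low modes $k=0,1$ can be treated in every dimension at once. The high modes $k\ge2$ depend on the size of the torus. In $\R^3$ the comparison curves locate it well enough to decide them, and all constants involved can be checked by hand. We then continue analytically in the dimension, up to and including $n=\infty$. The mode $k=0$ is close in spirit to the shooting arguments of \cite{Duan,PengC}. We treat it from scratch because we need strict infinitesimal statements, also for nonintegral and infinite $n$.

\section{Existence, Symmetry, and Separation of Variables}

\begin{definition}
A closed hypersurface $\Sigma\subset\R^{n+1}$ is a \emph{self-shrinker} if $H=\langle X,\nu\rangle$. (Dilation by $\sqrt2$ gives the other common normalization.) Its \emph{Jacobi operator} is
\[
L=\Delta-\langle X,\nabla\,\cdot\,\rangle+|A|^2+1 .
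\]
The \emph{index} is the number of negative eigenvalues of $-L$. Elements of $\ker L$ are \emph{Jacobi fields}, and the \emph{nullity} is $\dim\ker L$. Translations and dilation account for $n+2$ negative eigenvalues \cite{CM}, and the \emph{entropy index} is the index minus $n+2$.
\end{definition}

Let $\Sigma$ be obtained by rotating a counterclockwise curve $X=(x,r)$, $r>0$, about the $x$-axis. Write $s$ for arclength, $\kappa$ for curvature, and $\nu=(\nu_x,\nu_r)$ for the outward normal. In order to vary the dimension, put
\[
\eps=(n-1)^{-1/2},\qquad y=r-1/\eps,\qquad \rho=1+\eps y,
\]
\[
\mu=\frac{n-1}{r^2}=\frac1{\rho^2},\qquad G=r-\frac{n-1}{r}=\frac{y(2+\eps y)}{\rho}.
\]
Let $W=\int_0^yG$ and $\Phi=x^2/2+W$. The shrinker equation becomes
\begin{equation}\label{ode}
\kappa=\langle\nabla\Phi,\nu\rangle=x\nu_x+G\nu_r .
\end{equation}
In the coordinates $(x,y)$ this makes sense on $\{\rho>0\}$ for every $\eps\in[0,1]$, and it is analytic in $\eps$. We record that
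\begin{equation}\label{mu}
G_y=1+\mu,\qquad \mu<G^2+2 .
\end{equation}
The inequality holds because $\eps^2G^2=\mu-2+1/\mu$.

\begin{definition}
An \emph{oval} with parameter $\eps\in[0,1]$ is a simple closed convex solution of \eqref{ode} that is symmetric under $x\mapsto-x$.
\end{definition}

\begin{theorem}[{\cite{Ang}; see also \cite[Sect.~2.2]{MMM}}]
For every integer $n\ge2$ there is an oval with $\eps=(n-1)^{-1/2}$.
\end{theorem}

This oval is unique \cite{Peng} and generates the \emph{Angenent torus}. Our arguments apply to any oval, so they do not use uniqueness. Differentiating \eqref{ode} shows that $K=\kappa e^{-\Phi}$ satisfies
\begin{equation}\label{K}
K_s=\mu\,\nu_x\nu_r\,e^{-\Phi}.
\end{equation}
On an oval, $K$ is therefore least at the vertical tangents, where $\kappa=|x|>0$. Thus $\kappa>0$ everywhere.

On products of a function $u(s)$ with a spherical harmonic of degree $k$, the operator $L$ acts by
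\[
L_ku=u_{ss}-\Phi_su_s+(1+\kappa^2+\mu\nu_r^2)u-\bigl(k+k(k-1)\eps^2\bigr)\mu u .
\]
Even and odd functions correspond to Neumann and Dirichlet conditions on the right half of the oval. We denote the eigenvalues of $-L_k$ for these two problems by
\[
N_{k,1}<N_{k,2}<\cdots\qquad\text{and}\qquad D_{k,1}<D_{k,2}<\cdots .
\]
Each is strictly increasing in $k$, and the $i$th eigenfunction has $i-1$ interior zeros. Translations, dilation, and rotations give the standard identities \cite{CM}
\begin{equation}\label{known}
L_0\nu_x=\nu_x,\qquad L_1\nu_r=\nu_r,\qquad L_0H=2H,\qquad L_1\langle X,X_s\rangle=0 .
\end{equation}
Since $\Phi_{ss}=1+\mu\nu_x^2-\kappa^2$, we also have the following formula, which underlies the bounds of Berchenko-Kogan \cite{BKbounds}:
\begin{equation}\label{conj}
e^{-\Phi}L_k(e^{\Phi}\phi)=\phi_{ss}+\Phi_s\phi_s-V_k\phi,\qquad V_k=(k-1)(1+k\eps^2)\mu-2 .
\end{equation}

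\section{The Angenent Torus Is Nondegenerate}

We prove the theorem here from three results that are stated in Section~4 and occupy the rest of the paper.

\begin{theorem}\label{main}
The Angenent torus in $\R^3$ has index $9$, that is, entropy index $5$, and nullity $2$. For $n=2$, and for all but finitely many $n\ge3$, every Jacobi field on the Angenent torus in $\R^{n+1}$ comes from a rotation.
\end{theorem}

\begin{proof}
By Proposition~\ref{low} and monotonicity in $k$, the operator $-L_0$ has three negative eigenvalues and no kernel. Likewise $-L_1$ has two negative eigenvalues, and its kernel is spanned by $\langle X,X_s\rangle$. This kernel gives the $n$ Jacobi fields that tilt the axis. For $k\ge2$, all eigenvalues are positive except possibly $N_{k,1}$ and $N_{k,2}$.

Let $n=2$. By Proposition~\ref{high}, $N_{2,1}$ is negative and all the other undecided eigenvalues are positive. Each degree $k\ge1$ has multiplicity two. Hence the index is $3+2\cdot2+2\cdot1=9$ and the nullity is $2$.

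For general $n$, Proposition~\ref{continuation} arranges all ovals into finitely many analytic families over $\eps\in[0,1]$. By compactness there is a $k_0$ such that $N_{k,1}>0$ for all $k\ge k_0$ and all ovals. Parameterize the ovals of one family by tangent angle. The eigenvalues $N_{k,1}$ and $N_{k,2}$ are simple, so they are analytic functions of $\eps$ on the closed interval $[0,1]$. For $2\le k<k_0$ they are nonzero at $\eps=1$ by the preceding paragraph. Each therefore has finitely many zeros, and only finitely many $n$ are excluded.
\end{proof}

\begin{corollary}\label{isolated}
For $n=2$, and for all but finitely many $n\ge3$, every self-shrinker sufficiently $C^{2,\alpha}$-close to the Angenent torus is a rotation of it.
\end{corollary}

\begin{proof}
Write nearby hypersurfaces as normal graphs. By Lyapunov--Schmidt reduction, all small solutions lie in a manifold of dimension $\dim\ker L=n$. The rotated tori form an $n$-dimensional submanifold of it, so they fill a neighborhood of the zero graph.
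\end{proof}

\begin{remark}\label{exceptional}
At $\eps=0$ we have $L_k=L_1-(k-1)$, while $N_{1,1}=-2$ and $N_{1,2}=-1$, with eigenfunctions $e^\Phi$ and $\nu_r$. So $N_{3,1}$ and $N_{2,2}$ tend to zero as $n\to\infty$, and there is no spectral gap uniform in the dimension.
\end{remark}

\section{Structure of Proof}

Start a solution of \eqref{ode} at a point $(0,y_0)$ with $y_0\ne0$, moving horizontally to the right. Let $\theta\ge0$ be its unsigned angle with the horizontal, and follow it as long as $\theta<\pi/2$ and $j:=d\theta/dx>0$. We call the result a \emph{lower arc} if $y_0<0$ and an \emph{upper arc} if $y_0>0$. Its starting point is its \emph{tip}. Lower arcs rise and upper arcs descend. An arc is \emph{complete} if it ends with a vertical tangent at a point $(x_*,y_*)$ of $\{\rho>0\}$, and \emph{admissible} if $|G(y_0)|\ge1$. The right half of an oval consists of a complete lower arc and a complete upper arc with the same endpoint.

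Put $E=-G$ on lower arcs and $E=G$ on upper arcs. Then $\kappa=j\cos\theta$, and \eqref{ode} gives
\begin{equation}\label{xeq}
j=x\tan\theta+E,\qquad j_x=x\sec^2\theta\;j-\mu\tan\theta .
\end{equation}
As a function of height, the angle satisfies $\theta_y=\pm x-G\cot\theta$, with the plus sign on lower arcs. Differentiation eliminates $x$:
\begin{equation}\label{yeq}
\theta_{yy}=G\,\theta_y\csc^2\theta-\mu\cot\theta .
\end{equation}
This is the equation used for comparisons at equal height.

\begin{definition}[{cf. \cite[Defn.~4.3]{BBCLT}}]
The \emph{canonical circle} at a point of the curve is the tangent circle centered on the axis of rotation. Its curvature is $\lambda=\nu_r/r$. We put $\Lambda=\rho j$, so that $\Lambda=\eps|\kappa/\lambda|$ when $\eps>0$.
\end{definition}

Sections 6, 7, and 8 prove the following three statements.

\begin{proposition}[Low Mode Lemma]\label{low}
For every oval with $\eps>0$,
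\[
N_{0,2}<0<N_{0,3},\qquad D_{0,1}<0<D_{0,2},\qquad N_{1,2}<0,\qquad D_{1,1}=0 .
\]
\end{proposition}

\begin{proposition}[High Mode Lemma]\label{high}
For every oval with $\eps=1$, we have $N_{2,1}<0<N_{2,2}$ and $N_{3,1}>0$.
\end{proposition}

\begin{proposition}[Continuation Lemma]\label{continuation}
The ovals form finitely many families, each defined and real analytic for all $\eps\in[0,1]$.
\end{proposition}

\section{Preliminary Lemmas}

Throughout this section $\eps\in[0,1]$. Our first lemma takes the place of the inequalities between $\kappa$ and $\lambda$ in \cite{BBCLT}.

\begin{lemma}\label{ratio}
On a lower arc, $\Lambda$ is nondecreasing in $x$. On an upper arc, $\Lambda-\eps$ has constant sign or vanishes identically, and $|\Lambda-\eps|$ is nondecreasing.
\end{lemma}

\begin{proof}
Take the plus sign on lower arcs and the minus sign on upper arcs. From \eqref{xeq} and $\rho_x=\pm\eps\tan\theta$ we obtain
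\begin{align*}
\Lambda_x&=x\sec^2\theta\,\Lambda\pm\eps x\tan^2\theta-\rho\tan\theta,\\
\Lambda_{xx}&=x\sec^2\theta\,\bigl(\Lambda_x+2j\tan\theta\,(\Lambda\pm\eps)\bigr).
\end{align*}
The second line is a linear equation for $\Lambda\pm\eps$ with nonnegative coefficients, and $\Lambda_x(0)=0$. The claims follow.
\end{proof}

The first assertion of the next lemma amounts to the absence of umbilics, which is also proved in \cite{PW}.

\begin{lemma}\label{size}
On the upper arc of an oval, $\Lambda>\eps$. Moreover $x_*\le1$, and both arcs are admissible.
\end{lemma}

\begin{proof}
Since $\Lambda\to\infty$ at the vertical tangent, the first claim follows from Lemma~\ref{ratio}.

On either arc, $Z=\rho G$ satisfies $Z_{xx}-xZ_x+2Z=2\tan^2\theta\,(\eps\pm\Lambda)$. Let $d>0$ be the value of $Z$ on the upper arc minus its value on the lower arc. Then $d_{xx}-xd_x+2d<0$ on $(0,x_*)$, and $d_x(0)=0$. If $x_*>1$, integrating
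\[
\bigl[e^{-x^2/2}\bigl((1-x^2)d_x+2xd\bigr)\bigr]_x=e^{-x^2/2}(1-x^2)(d_{xx}-xd_x+2d)
\]
over $[0,1]$ gives $d(1)<0$, a contradiction.

Hence, on either arc, $\theta-\arcsin x$ is nonnegative at both ends of $[0,x_*]$. The function $\arcsin x$ solves the second equation in \eqref{xeq} with $\mu=0$. At a negative interior minimum of the difference, its second derivative would thus be
\[
xj\bigl(\sec^2\theta-\sec^2(\arcsin x)\bigr)-\mu\tan\theta<0,
\]
which is impossible. So $\theta\ge\arcsin x$, and $|G(y_0)|=j(0)\ge1$.
\end{proof}

We now move the tip at unit speed, upward for a lower arc and downward for an upper arc. At fixed $\theta$, let $\xi$ be the resulting variation of $x$, and let $\eta$ be the variation of height, measured in the direction in which the tip moves. Linearizing $x_\theta=\cos\theta/\kappa$ and $|y_\theta|=\sin\theta/\kappa$ gives
\begin{equation}\label{lin}
(\xi,\eta)_\theta=\frac{(1+\mu)\eta\cos\theta-\xi\sin\theta}{\kappa^2}\,(\cos\theta,\sin\theta),\qquad (\xi,\eta)(0)=(0,1).
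\end{equation}

\begin{proposition}\label{monotone}
On a complete admissible arc, $\xi>0$ and $\eta>0$ for $0<\theta\le\pi/2$.
\end{proposition}

\begin{proof}
Put $p=x\tan\theta$. We first show that
\begin{equation}\label{jbound}
j\ge1/(1+2p).
\end{equation}
Let $\rho_0$ be the value of $\rho$ at the tip, so that $\Lambda(0)\ge\rho_0$. On an upper arc $\Lambda$ is nondecreasing and $\rho$ is nonincreasing, so $j\ge1$. On a lower arc we also have $\Lambda(0)\ge\eps\Lambda(0)=1-\rho_0^2$, and hence $\Lambda(0)\ge1/2$. Convexity gives $\rho\le\rho_0+p$, so $1/j=\rho/\Lambda\le1+2p$.

By the first component of \eqref{lin}, $\xi$ is positive for $\theta>0$ as long as $\eta\ge0$. While $\eta>0$, the quotient $q=\xi/\eta$ satisfies
\[
jq_x=(1+\mu-q\tan\theta)(1-q\tan\theta),\qquad q(0)=0 .
\]
Consider the $C^1$ function
\[
Q=xj+(1-\omega)\cot\theta,\qquad \omega=\cos^2\theta\,\max(1-p,0)^2 .
\]
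For $p<1$ its second term equals $(1-x^2)\sin\theta\cos\theta+2x\cos^2\theta$, so $Q(0)=0$. Using \eqref{xeq}, we compute that
\[
jQ_x-(1+\mu-Q\tan\theta)(1-Q\tan\theta)=
\begin{cases}
\omega\bigl(2j^2+\frac{2j}{1-p}+2pj-\mu-\omega\bigr),&p<1,\\[2pt]
j^2(p^2-1)\cot^2\theta,&p\ge1 .
\end{cases}
\]
By \eqref{mu}, $\mu<(j-p)^2+2$. The factor in parentheses in the first case therefore exceeds
\[
j^2+2j(1+p+p^2)+4pj-3+2p-2p^2 .
\]
This increases with $j$, and at $j=1/(1+2p)$ it equals $2p(1-j)(1+j-p)\ge0$. So $Q$ is a supersolution, strictly near $x=0$. It follows that $0<q<Q$ and $\eta>0$ for $0<\theta<\pi/2$, and that $\xi>0$ up to and including $\pi/2$.

Near $\theta=\pi/2$ the function $\eta/\xi$ solves a Riccati equation in $\theta$ with smooth coefficients. The function $1/Q=\cos\theta/(x\kappa+\cos\theta\cot\theta)$ is a smooth subsolution of it. The strict inequality $\eta/\xi>1/Q$ thus persists at $\pi/2$, where it gives $\eta>0$.
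\end{proof}

\section{Proof of Low Mode Lemma}

Fix an oval with $\eps>0$. We treat even and odd functions separately.

\begin{lemma}\label{even}
We have $N_{0,3}>0$.
\end{lemma}

\begin{proof}
On either arc, the normal component $u=\xi\sin\theta-\eta\cos\theta$ of the variation \eqref{lin} solves $L_0u=0$, and $u_\theta=\xi\cos\theta+\eta\sin\theta$. By Lemma~\ref{size} and Proposition~\ref{monotone}, $u_\theta$ vanishes at the tip and nowhere else on the closed arc. By Sturm comparison, the second Neumann eigenvalue of $-L_0$ on each arc is positive. The quadratic form of $-L_0$ on the right half of the oval is then positive on a subspace of codimension two.
\end{proof}

\begin{lemma}\label{odd}
We have $D_{0,2}>0$.
\end{lemma}

\begin{proof}
Suppose not. Measure $s$ from the lower tip, and let $u$ solve $L_0u=0$ with $u(0)=0$ and $u_s(0)=1$. Then $u$ has two further zeros $s_1<s_2$ on the closed right half. The Wronskian $w=e^{-\Phi}\bigl(u(\nu_x)_s-u_s\nu_x\bigr)$ satisfies $w_s=e^{-\Phi}u\nu_x$. It is positive on $(0,s_1]$ and nonpositive at $s_2$. Let $s_3\le s_2$ be its first positive zero.

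Put $v=e^\Phi w/\nu_x=-\nu_x(u/\nu_x)_s$. At a tip where $u$ and $w$ vanish, $w$ vanishes to third order. So $v$ is positive on $(0,s_3)$ and tends to zero at both ends.

Let $\varphi\in(0,\pi)$ be the tangent angle of the right half, and let primes denote $r$-derivatives. Then $\varphi'=x-G\cot\varphi$, and $\varphi$ solves \eqref{yeq}. At fixed height, the Jacobi field $u$ varies $x$ by $u/\nu_x$, so it varies $\varphi$ by $v$. Therefore
\[
v''=\csc^2\varphi\,\bigl(\mu v+Gv'-2G\varphi'\cot\varphi\;v\bigr).
\]
At an interior maximum of $v/r$ we have $v'=v/r$ and $v''\le0$. On the other hand, $\mu+G/r=1$, and by Lemma~\ref{size},
\[
2G\varphi'\cot\varphi=2\varphi'(x-\varphi')\le x^2/2\le1/2 .
\]
Hence $v''>0$ at that point, a contradiction.
\end{proof}

\begin{lemma}\label{distance}
On the open right half of the oval, $\langle X,X_s\rangle>0$.
\end{lemma}

\begin{proof}
On the lower arc both $x$ and $r$ increase with $s$. On the upper arc, Lemma~\ref{size} gives $\frac12(x^2+r^2)_{xx}=\sec^2\theta\,(1-\Lambda/\eps)<0$. So $|X|$ has negative $x$-derivative there, while $x_s<0$.
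\end{proof}

\begin{proof}[Proof of the Low Mode Lemma (Prop.~\ref{low})]
We use \eqref{known}. On the open right half, $\nu_x$ and $\langle X,X_s\rangle$ are positive and $\nu_r$ has one zero. Thus $D_{0,1}=-1$, $D_{1,1}=0$, and $N_{1,2}=-1$. The even function $H=\langle X,\nu\rangle$ has opposite signs at the two tips, so $N_{0,2}\le-2$. Lemmas~\ref{even} and \ref{odd} give the rest.
\end{proof}

\section{Proof of High Mode Lemma}

In this section $\eps=1$, so that $\rho=r$, $\mu=r^{-2}$, $G=r-1/r$, and $V_k=(k^2-1)/r^2-2$. Primes denote $r$-derivatives, and the endpoint of a complete arc is written $(x_*,r_*)$. We first locate the oval and then test the three eigenvalues.

\begin{lemma}\label{families}
Every admissible arc is complete. Among admissible lower arcs, $x_*$ and $r_*$ are continuous and strictly increasing in the height of the tip. Among admissible upper arcs they are continuous, $r_*$ is strictly increasing, and $x_*$ is strictly decreasing.
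\end{lemma}

\begin{proof}
By Proposition~\ref{monotone}, only completeness needs proof. Lemma~\ref{ratio} gives
\begin{equation}\label{logr}
j\ge\Lambda(0)/r,\qquad |(\log r)_\theta|\le\tan\theta/\Lambda(0),
\end{equation}
so the arc exists for all $\theta<\pi/2$.

On a lower arc with tip height $r_0$, the function $x(r)$ is concave and $x'\to0$. Thus $x-(r-r_0)x'$ is positive and increasing, and $\theta'\ge x-rx'$ is eventually bounded below by a positive constant. So $r$ and $x$ stay bounded.

On an upper arc, \eqref{logr} gives $r\ge c(\cos\theta)^{1/\Lambda(0)}$, where $\Lambda(0)>1$. Hence $G\cot\theta\to0$, and $|\theta'|=x+G\cot\theta$ is eventually bounded below. So $r$ is within $O(\cos\theta)$ of its limit, and the lower bound on $r$ forces this limit to be positive.
\end{proof}

In terms of $\sigma=\cos\theta$, equation \eqref{yeq} reads $\cM=0$, where
\[
\cM=(1-\sigma^2)(\sigma''-\sigma/r^2)+\sigma'(\sigma\sigma'-G).
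\]
If $\sigma=\Gamma/r$, then $r^3\cM$ equals
\[
\cP[\Gamma]=(r^2-\Gamma^2)\Gamma''+\Gamma(r^2+\Gamma'^2)-r(1+r^2)\Gamma' .
\]

\begin{definition}\label{model}
A \emph{model} is a polynomial $\Gamma$ on a closed interval $I$ with endpoints $a$ and $b$ such that
\[
\Gamma(a)=a,\qquad \Gamma'(a)=a^2,\qquad \Gamma(b)=0,
\]
and such that $\tilde\sigma=\Gamma/r$ has no critical point in $I$. Its \emph{angle} is $\tilde\theta=\arccos\tilde\sigma$ and its \emph{width} is $|\tilde\sigma'(b)|$. It is \emph{positive} or \emph{negative} if $\cP[\Gamma]/|r-a|$ has that strict sign on all of $I$, including the limit at $a$.

It is an \emph{upper model} if $1<b<a$. It is a \emph{lower model} if $a<1<b\le3/2$ and the inequalities $\Gamma\le0.3$ and $\Gamma'\ge-1$ hold on $[1,b]$. For a negative lower model we also require $a\le0.26$.
\end{definition}

\begin{proposition}[{cf. \cite[Prop.~5.6]{BBCLT}}]\label{comparison}
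Compare lower models with admissible lower arcs and upper models with admissible upper arcs. For a positive model:
\begin{enumerate}
\item The arc with tip height $a$ ends strictly before reaching height $b$.
\item An arc that starts in $I$ and reaches height $b$ has $\theta\le\tilde\theta$ at all common heights. If $r_*=b$, then $x_*$ is at least the width.
\end{enumerate}
For a negative model:
\begin{enumerate}
\setcounter{enumi}{2}
\item The arc with tip height $a$ ends strictly after passing height $b$.
\item An arc that passes height $a$ and ends in $I$ has $\theta\ge\tilde\theta$ at all common heights. If $r_*=b$, then $x_*$ is at most the width.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta=\theta-\tilde\theta$ on the interval of common heights. At an interior critical point of $\delta$, equation \eqref{yeq} gives
\[
\delta''=\frac{\cP[\Gamma]}{r^3\sin^3\tilde\theta}+(\cot\tilde\theta-\cot\theta)\Bigl[\frac1{r^2}-G\theta'(\cot\theta+\cot\tilde\theta)\Bigr].
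\]
We claim that the bracket is positive whenever $\delta$ has the sign of the model. This is clear if $G\theta'\le0$, which leaves lower arcs at heights $r\in(1,b)$. There $\cos\tilde\theta\le0.3$, and also $\cos\theta\le0.3$. For a positive model the latter holds because $\theta>\tilde\theta$. For a negative model the tip height is $r_0\le0.26$, and \eqref{logr} gives $\cos\theta\le r_0^{1-r_0^2}<0.3$. Since $\theta'=\tilde\theta'=(\Gamma-r\Gamma')/(r^2\sin\tilde\theta)$, we get
\[
r^2G\theta'(\cot\theta+\cot\tilde\theta)\le\tfrac56\cdot1.8\cdot\tfrac{0.6}{0.91}<1 .
\]
This proves the claim. So $\delta$ has no positive interior local maximum for a positive model, and no negative interior local minimum for a negative one.

In (2) and (4), $\delta$ has the asserted sign at both ends of the common interval, hence throughout. If $r_*=b$, compare derivatives at $b$, where $|\theta'|=x_*$ and $|\tilde\theta'|$ is the width.

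In (1) and (3), $\sigma$ is a smooth function of $r$ up to the tip, and it agrees with $\tilde\sigma$ to first order at $a$. Expanding $\cM$ for the model gives
\[
\cM=|G(a)|\,\bigl(\tilde\sigma''(a)-\sigma''(a)\bigr)\,|r-a|+O(|r-a|^2).
\]
Thus $\delta(a)=0$, and $\delta$ has the sign of the model near $a$. By the first paragraph it keeps that strict sign up to the other end of the common interval. This decides which angle reaches $\pi/2$ first.
\end{proof}

The next lemma is proved in Section~\ref{check}. Its decimal coefficients are exact.

\begin{lemma}\label{five}
The polynomials
\begin{align*}
\Gamma_1&=0.33+0.127413t-0.194t^2-0.234239t^3\\
&\qquad+0.060826t^4-0.09t^5,& r&=0.33+1.17t,\\
\Gamma_2&=0.875t+0.8t^2+0.486328t^3+0.042672t^4+0.176t^5,& r&=1.5+0.88t,\\
\Gamma_3&=0.82t+0.83t^2+0.5t^3+0.046t^4+0.204t^5,& r&=1.5+0.9t,\\
\Gamma_4&=0.26+0.0676t-0.127t^2-0.114t^3-0.029t^5,& r&=0.26+t,
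\end{align*}
and $\Gamma_5=\frac32r^2-2r$ are models with the following data.
\[
\begin{array}{c|l|c|c|c}
 &\text{type}&a&b&\text{width}\\ \hline
\Gamma_1&\text{lower, positive}&0.33&3/2&2/3\\
\Gamma_2&\text{upper, negative}&2.38&3/2&<0.663\\
\Gamma_3&\text{upper, positive}&2.4&3/2&>0.607\\
\Gamma_4&\text{lower, negative}&0.26&b_4\in(4/3,\,1.34)&<0.603\\
\Gamma_5&\text{upper, negative}&2&4/3&3/2
\end{array}
\]
Moreover, for $1.5\le r\le2.4$,
\begin{equation}\label{T}
T:=r^3(6r^2-35r+42)+(8r^2-36r+18)\Gamma_3^2+12r(3-r)\Gamma_3\Gamma_3'>0 .
\end{equation}
\end{lemma}

For the model $\Gamma_3$, let $\tilde r(\theta)$ be the height at which $\tilde\theta=\theta$. Put $\tilde\kappa=\tilde\sigma'(\tilde r)$, and define $\tilde x(\theta)$ by $\tilde\kappa=\tilde x\sin\theta+G(\tilde r)\cos\theta$.

\begin{proposition}\label{location}
Every oval with $\eps=1$ has $4/3<r_*<3/2$. On its upper arc,
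\[
\tfrac43+\tfrac23\cos\theta\le r(\theta)\le\tilde r(\theta),\qquad x(\theta)\ge\tilde x(\theta).
\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{families} and parts (1)--(4) of Proposition~\ref{comparison}. The five heights $a$ in Lemma~\ref{five} are all tips of admissible arcs.

Suppose that $r_*\ge3/2$. By (1) for $\Gamma_1$, the lower arc from $0.33$ ends below $3/2$. So some lower arc between this one and that of the oval ends exactly at height $3/2$. By (2) and monotonicity, the oval has $x_*\ge2/3$. By (3) for $\Gamma_2$, the upper arc from $2.38$ also ends below $3/2$. The same argument with (4) gives $x_*<0.663$, a contradiction.

So $r_*<3/2$. By (1) for $\Gamma_3$, the upper tip of the oval is below $2.4$, and by admissibility it is above $3/2$. Then (2) gives $r(\theta)\le\tilde r(\theta)$. Differentiating the definition of $\tilde x$, we find
\[
\tilde x_\theta=\frac{\cos\theta}{\tilde\kappa}-\frac{\cP[\Gamma_3]}{\tilde r^3\tilde\kappa\sin^2\theta}\le\frac{\cos\theta}{\tilde\kappa},\qquad \tilde x(0^+)=0 .
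\]
Wherever $x<\tilde x$ we have $\kappa<\tilde\kappa$, and so $x_\theta\ge\tilde x_\theta$. Hence $x\ge\tilde x$ throughout. In particular $x_*>0.607$.

If $r_*\le b_4$, then (3) and (4) for $\Gamma_4$ give $x_*<0.603$ in the same way as before. So $r_*>b_4>4/3$. Finally, (3) for $\Gamma_5$ puts the upper tip above $2$, and (4) gives $\cos\theta\le\frac32r-2$.
\end{proof}

\begin{lemma}\label{N21}
We have $N_{2,1}<0$.
\end{lemma}

\begin{proof}
Use the test function $\max(\nu_r,0)$. By \eqref{known}, $-L_2\nu_r=(3/r^2-1)\nu_r$. So the quadratic form of $-L_2$ on the right half takes the value
\[
\int_{\text{upper arc}}\Bigl(\frac3{r^2}-1\Bigr)\cos^2\theta\;e^{-\Phi}\,ds=\int_0^{\pi/2}(3-r^2)\,\frac{K}{\Lambda^2}\,d\theta .
\]
The factor $3-r^2$ increases with $\theta$. The positive factor $K/\Lambda^2$ decreases, by \eqref{K} and Lemma~\ref{ratio}. By Chebyshev's integral inequality it suffices that $\int_0^{\pi/2}r^2\,d\theta>3\pi/2$. Proposition~\ref{location} bounds this integral below by $\pi+16/9$, which is enough.
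\end{proof}

For the other two eigenvalues we use supersolutions that depend only on $r$. Let $\psi(r)>0$ and $\alpha=\psi'/\psi$. Since $r_s=\nu_x$ and $r_{ss}+\Phi_sr_s=G-2\kappa\nu_r$, formula \eqref{conj} gives $-L_k(e^\Phi\psi)=\cS\,e^\Phi\psi$, where
\begin{equation}\label{S}
\begin{aligned}
\cS&=V_k-(\alpha'+\alpha^2)\nu_x^2-\alpha(G-2\kappa\nu_r)=B\nu_x^2+2\alpha x\nu_x\nu_r+C\nu_r^2,\\
B&=V_k-\alpha'-\alpha^2-\alpha G,\qquad C=V_k+\alpha G .
\end{aligned}
\end{equation}
On the part of the lower arc with $r\ge1$ we have $\nu_r'=\kappa\le x\le1$. Therefore
\begin{equation}\label{steep}
|\nu_r|\le\tfrac32-r\qquad\text{on the lower arc for }r\ge1 .
\end{equation}

\begin{lemma}\label{N31}
We have $N_{3,1}>0$.
\end{lemma}

\begin{proof}
It suffices to show that $\cS>0$ on the oval for $k=3$ and $\psi=r^4e^{-4r/3}$. Here
\[
\alpha=\frac4r-\frac43,\qquad B=\frac43\Bigl(r+\frac7r\Bigr)-\frac{70}9,\qquad C=2+\frac4{r^2}-\frac43\Bigl(r-\frac1r\Bigr).
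\]
All three decrease on $(0,2.4]$, and $\alpha>0$ there.

On the upper arc $\nu=(\sin\theta,\cos\theta)$. By Proposition~\ref{location}, $\cS$ does not increase when we replace $r$ by $\tilde r(\theta)$ and then $x$ by $\tilde x(\theta)$. The resulting value is
\[
B+(\alpha'+\alpha^2)\tilde\sigma^2+2\alpha\tilde\sigma\tilde\sigma'=\frac{2T}{9r^4},
\]
evaluated at $\tilde r$. It is positive by \eqref{T}.

On the lower arc, first let $r\le4/3$. Then $B,C>0$, and the quadratic form \eqref{S} is positive definite if $BC>\alpha^2$, that is, if
\[
(6r^2-35r+42)\,r^2C>8r(3-r)^2 .
\]
The right side is at most $32$. Since $r^2C>4+4r/3$, the left side exceeds $13\cdot4$ for $r\le1$ and exceeds $6\cdot\frac{16}3$ for $1\le r\le4/3$.

Finally let $4/3\le r<3/2$, and put $h=3/2-r\le1/6$. Then $C\ge8/3>B$ and $\alpha\le5/3$. By convexity $B\ge\frac49+\frac{76}{27}h$. So \eqref{steep} gives $\cS\ge\frac49+\frac{76}{27}h-\frac{10}3h>0$.
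\end{proof}

\begin{lemma}\label{N22}
We have $N_{2,2}>0$.
\end{lemma}

\begin{proof}
Let $\phi$ solve $\phi_{ss}+\Phi_s\phi_s=V_2\phi$ with $\phi=1$ and $\phi_s=0$ at the lower tip. By Sturm comparison it suffices to show that $\phi$ has no zero on the open right half. By Lemma~\ref{distance} that half contains exactly one point $P$ with $|X|^2=2$, and $r<\sqrt2$ up to $P$.

Take $k=2$ and $\alpha=\sqrt2-r$ in \eqref{S}. We claim that $\cS>0$ up to $P$. For $r\le1$ we have $V_2\ge1/r^2$, $\alpha\le1/(2r)$, and $-1/r<G\le0$. Hence $\cS\ge\min(B,C)-\alpha>0$. For $1\le r\le\sqrt2$ we have $|\nu_r|\le1/2$, by \eqref{steep} and Proposition~\ref{location}. Also $3/r^2\ge\frac32+\frac3{\sqrt2}\alpha$ and $\alpha+G\le1/\sqrt2$. Hence
\[
\cS\ge\frac3{r^2}-2+\frac34-\alpha(\alpha+G)-\alpha\ge\frac14+(\sqrt2-1)\alpha>0 .
\]
It follows that $\phi/\psi$ increases up to $P$. So $\phi>0$ up to $P$, and $\phi_s(P)>0$.

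Beyond $P$ we compare with the positive function $J=e^{-\Phi}\langle X,X_s\rangle$. By \eqref{ode}, $J_s=e^{-\Phi}(2-|X|^2)$, which vanishes at $P$. By \eqref{known} and \eqref{conj},
\[
\bigl(e^\Phi(\phi_sJ-\phi J_s)\bigr)_s=3r^{-2}e^\Phi\phi J .
\]
This Wronskian is positive at $P$, so $\phi/J$ increases from there on and $\phi$ stays positive.
\end{proof}

Lemmas~\ref{N21}, \ref{N31}, and \ref{N22} together are the High Mode Lemma.

\subsection{Proof That the Five Models Have the Stated Signs}\label{check}

\begin{proof}[Proof of Lemma~\ref{five}]
The endpoint conditions and widths follow by substitution. For $\Gamma_4$, we have $\Gamma_4>0$ at $r=4/3$, while $\Gamma_4<0$ and $\Gamma_4'>-0.803$ at $r=1.34$. The upper models are convex and the lower ones concave, so $r\Gamma'-\Gamma$ is monotone and does not vanish on $I$. Both lower models have $\Gamma(1)<\min(a,0.3)$, which gives the remaining conditions of Definition~\ref{model}. It is left to check the signs.

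For $\Gamma_5$ we have
\[
\cM=-(1-\tilde\sigma^2)\frac{\tilde\sigma}{r^2}-\frac{3(5r-2)(2-r)}{8r},
\]
so the model is negative. In the other cases we expand in $t\ge0$ and round every coefficient down.

For $\Gamma_1$, on $0\le t\le1$,
\begin{align*}
1.17^2\,\cP/t\ge{}&0.005-0.04t+0.101t^2+0.722t^3-1.205t^4+0.022t^5+0.696t^6\\
&-0.035t^7-0.04t^8+0.019t^9-0.022t^{10}+0.006t^{11}-0.004t^{12}\\
\ge{}&(0.005-0.04t+0.101t^2)+t^3(0.722-1.205t+0.595t^3).
\end{align*}
The quadratic has negative discriminant, and the cubic exceeds $0.06$ for $t\ge0$.

For $\Gamma_4$, on $0\le t\le1.08$, the coefficients of $-\cP/t$ beyond $t^6$ are nonnegative, and
\[
-\cP/t\ge0.0028-0.035t+0.159t^2-0.081t^3+0.209t^4-0.066t^5-0.111t^6 .
\]
For $t\le0.8$ this is at least
\[
(0.0028-0.035t+0.11t^2)+t^2(0.049-0.081t+0.085t^2),
\]
and both quadratics have negative discriminant. For $0.8\le t\le1.08$ it is positive because $0.035/t+0.081t<0.159$ and $0.066t+0.111t^2<0.209$.

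The three remaining polynomials, on $0\le t\le1$, are
\[
-0.88^2\,\cP[\Gamma_2]/(1-t),\qquad 0.9^2\,\cP[\Gamma_3]/(1-t),\qquad T .
\]
They are bounded below, respectively, by
\begin{align*}
f_1={}&0.153-0.715t+2.715t^2+0.483t^3-3.49t^4-1.497t^5+0.68t^6\\
&+1.008t^7+0.537t^8+0.324t^9+0.183t^{10}+0.044t^{11}+0.027t^{12},\\
f_2={}&0.137+0.984t-3.041t^2-0.288t^3+4.35t^4+1.911t^5-0.851t^6\\
&-1.284t^7-0.708t^8-0.449t^9-0.26t^{10}-0.068t^{11}-0.043t^{12},\\
f_3={}&10.1-13.3t-16.5t^2+27.4t^3+14.9t^4+6.6t^5+4t^6\\
&-4.9t^7-15.6t^8-2.8t^9-0.6t^{10}-2.6t^{11}+0.2t^{12}.
\end{align*}
On $[0,1]$ a polynomial is at most the largest partial sum of its coefficients. Applied to the second $t$-derivatives, this gives the upper bounds $M$ in the last column below. The other entries are values rounded down.
\[
\begin{array}{c|ccccccccccc|c}
t&0&.1&.2&.3&.4&.5&.6&.7&.8&.9&1&M\\ \hline
f_1&.15&.10&.11&.16&.23&.29&.31&.27&.19&.17&.45&78\\
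f_2&.13&.20&.21&.18&.15&.13&.18&.32&.53&.66&.39&83\\
f_3&10&8&7&5&4&3&4&5&7&9&6&563
\end{array}
\]
Between consecutive nodes, each function lies at most $M/800$ below its linear interpolant. In every row $M/800$ is less than the smallest value, so all three functions are positive.
\end{proof}

\section{Proof of Continuation Lemma}

We now allow all $\eps\in[0,1]$ again. Let $y_0<0<y_1$ denote the heights of the tips of an oval.

\begin{lemma}\label{compact}
The set of triples $(\eps,y_0,y_1)$ that come from ovals is compact.
\end{lemma}

\begin{proof}
Write the right half of an oval as $x=f(y)$, with $f$ concave. Its tangent angle has derivative $f-Gf_y>0$. Integration by parts and concavity give
\begin{equation}\label{turn}
\pi=\int_{y_0}^{y_1}(2+\mu)f\,dy\ge x_*(y_1-y_0).
\end{equation}
By \eqref{ode}, $(e^{-W}\nu_r)_y=e^{-W}x\nu_x$. Since $W\ge y^2/2$, it follows that
\begin{equation}\label{tips}
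e^{-W(y_0)}+e^{-W(y_1)}\le\sqrt{2\pi}\,x_* .
\end{equation}

Suppose that $x_*\to0$ along a sequence of ovals whose parameters tend to $\eps$. By \eqref{tips}, the intervals $(y_0,y_1)$ exhaust $\{1+\eps y>0\}$. Each $f$ is a positive solution of $f_{yy}-Gf_y+f\le0$, because $f_{yy}=-(1+f_y^2)(f-Gf_y)$. In the limit,
\[
\int\chi_y^2\,e^{-W}dy\ge\int\chi^2e^{-W}dy
\]
for all $\chi$ with compact support in $\{1+\eps y>0\}$. This fails for suitable cutoffs of the constant $1$. Indeed, the weight decays like a Gaussian at infinity. For $\eps>0$ it vanishes to order $\eps^{-2}\ge1$ at the finite endpoint, where a logarithmic cutoff has arbitrarily small energy.

So $c\le x_*\le1$ for a constant $c>0$, and $y_1-y_0$ is bounded by \eqref{turn}. Admissibility keeps $y_0$ and $y_1$ away from $0$. Concavity then gives $f\ge c'(y-y_0)$ on $[y_0,0]$. If $\rho(y_0)$ tended to $0$, the integral of $\mu f$ would diverge, contradicting \eqref{turn}.

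Thus the ovals are uniformly bounded and stay away from $\rho=0$. By \eqref{ode}, any sequence of them has a smoothly convergent subsequence. The limit is closed, convex, and symmetric, so it is an oval.
\end{proof}

\begin{proof}[Proof of the Continuation Lemma (Prop.~\ref{continuation})]
Near the triple of an oval, the lower arc from $y_0$ and the upper arc from $y_1$ remain complete and depend analytically on $(\eps,y_0,y_1)$. This holds also for $\eps$ slightly outside $[0,1]$. The two arcs form the right half of an oval exactly when their endpoints agree.

By Lemma~\ref{size} and Proposition~\ref{monotone}, the derivative of the lower endpoint with respect to $y_0$ lies in the open first quadrant. The derivative of the upper endpoint with respect to $y_1$ lies in the open second quadrant. These vectors are independent, so the set in Lemma~\ref{compact} is locally an analytic graph over $\eps$. Being compact, it is a finite covering of $[0,1]$, hence a finite union of analytic graphs over $[0,1]$.
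\end{proof}

\section{Glossary of Notation}

Latin letters come first, then Greek. Symbols confined to one proof are omitted.

\medskip
\noindent\begin{tabular}{p{62pt}p{270pt}}
$a,\ b$ & Heights at which a model is horizontal and vertical (Defn.~\ref{model}).\\
$D_{k,i},\ N_{k,i}$ & Odd and even eigenvalues of $-L_k$ (Sect.~2).\\
$E,\ G,\ W$ & $G=r-(n-1)/r=W_y$; $E=-G$ on lower arcs and $G$ on upper arcs.\\
$j$ & The derivative $d\theta/dx$ along an arc.\\
$K$ & The weighted curvature $\kappa e^{-\Phi}$.\\
$L,\ L_k$ & The Jacobi operator and its part of degree $k$.\\
$\cM,\ \cP$ & Two forms of the equal-height equation \eqref{yeq} for $n=2$.\\
$\cS,\ B,\ C$ & The supersolution quantity \eqref{S} and its coefficients.\\
$x_*,\ r_*$ & Coordinates of the vertical tangent of an arc.\\
$\tilde x,\ \tilde r$ & Comparison functions attached to the model $\Gamma_3$.\\
$\eps,\ \mu,\ \rho$ & $\eps=(n-1)^{-1/2}$, $\rho=\eps r=1+\eps y$, and $\mu=\rho^{-2}$.\\
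$\theta,\ \sigma$ & Unsigned angle with the horizontal, and its cosine.\\
$\kappa,\ \lambda,\ \Lambda$ & Curvatures of the curve and the canonical circle; $\Lambda=\eps|\kappa/\lambda|$.\\
$\xi,\ \eta$ & The variation of an arc at fixed angle, \eqref{lin}.\\
$\Phi$ & The potential $x^2/2+W$.
\end{tabular}

\end{document}
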